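\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{Df}{Definition}[section]
\newtheorem{definition}[Df]{Definition}
\newtheorem{theorem}[Df]{Theorem}
\newtheorem{proposition}[Df]{Proposition}
\newtheorem{lemma}[Df]{Lemma}
\newtheorem{corollary}[Df]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\Ab}{\mathfrak{A}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\mt}{\mathsf{t}}

\begin{document}

\title{A Just-Non-Cross Variety of Exponent Nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we construct a locally finite variety of groups of exponent $9$ which is not soluble, although all of its proper subvarieties are nilpotent. It is a new just-non-Cross variety, and it settles for the prime $3$ the existence problem that Razmyslov solved for the primes $p\ge5$ in 1972. We obtain it from unit quaternions in characteristic $3$ by dividing out the kernel of a modified trace.
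\end{abstract}

\maketitle

\section*{Introduction}
A variety of groups is a class of groups defined by laws, and it is a \emph{Cross variety} if it is generated by one finite group. By the work of Oates and Powell \cite{OP}, Cross varieties are finitely based and their subvarieties are again Cross. It follows that every other variety contains a minimal non-Cross one, called \emph{just-non-Cross} or \emph{almost Cross}. Kov\'acs and Newman \cite{KN67,KN71} raised the problem of finding these minimal varieties. The soluble ones were determined by Olshanskii \cite{Ol}. The only soluble one that consists of $p$-groups is the variety $\Ab_p\Ab_p$ of extensions of one elementary abelian $p$-group by another. Razmyslov \cite{Ra72} found an insoluble, locally finite just-non-Cross variety of exponent $p$ for each prime $p\ge5$. Continuum many examples of large exponent were later obtained by geometric methods \cite{Ko,IS}, but these are not locally finite. To our knowledge, no locally finite example has been added since Razmyslov's.

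His construction rests on the Engel identity of degree $p-2$ and says nothing about the primes $2$ and $3$. Indeed, groups of exponent $2$ or $3$ are nilpotent. Razmyslov did prove that there are insoluble locally finite groups of exponent $4$ and $9$, see \cite{Ra78,Ra94}. But insolubility alone does not produce a new minimal variety, because a variety of exponent $p^2$ may contain $\Ab_p\Ab_p$, as the Burnside variety does. One needs an insoluble variety in which all soluble groups are nilpotent. This paper supplies such a variety for $p=3$.

The construction goes as follows. Let $x_1,x_2,\dots$ be generic vectors in dimension three, viewed as pure quaternions, and discard all products in which a variable is repeated. Two multilinear rotation invariants of these vectors can be paired by contracting their indices. Modulo $3$ this pairing is identically zero. We divide it by $3$ first and reduce afterwards, and we call an invariant \emph{negligible} if it is in the kernel of the resulting pairing, see Definition~\ref{D:Negligible}. Negligible elements form an ideal. Our variety $\VV$ is generated by the group which the elements $1+x_i$ generate modulo this ideal, see Definition~\ref{D:Variety}. Proposition~\ref{P:Basic} shows that $\VV$ is locally finite, insoluble and of exponent $9$. Theorem~\ref{T:Laws} turns negligible Lie polynomials into group laws. Our main result, Theorem~\ref{T:Main}, says that \emph{every proper subvariety of $\VV$ is nilpotent}. Thus $\VV$ is just-non-Cross.

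Several ideas in the proof come from earlier work. Building insoluble Lie algebras and groups from multilinear trace identities of $2\times2$ matrices is Razmyslov's method, and identities like those of Lemma~\ref{L:Module} belong to his theory of $\mathfrak{sl}_2$ \cite{Ra94}. The successive approximation in Proposition~\ref{P:Lift} is the one Zubkov \cite{Zu} used to find pro-$p$ identities of $2\times2$ matrices, see also \cite[Section 2]{BZ}. The deletion of variables goes back to Higman \cite{Hi}. The divided pairing is a modified trace in the sense of \cite{GKP}, of the kind that Heidersdorf and Wenzl \cite{HW} obtain by dividing by a power of $p$. Passing to the quotient by the kernel of such a trace is the purification procedure of Costantino, Geer and Patureau-Mirand \cite[Section 4]{CGP}. We prove directly what we need from these sources. The external results used are the Magnus--Witt theorem, the first fundamental theorem for $\SO_3$, and two standard facts on nilpotent varieties and groups of exponent $3$.

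Section~\ref{S:Examples} looks at particular groups in $\VV$. The metabelian ones have class at most $9$. As a result, there are finite $3$-groups of exponent $9$ and arbitrarily large derived length in which every metabelian section has class at most $9$.

We do not complete the list of Kov\'acs and Newman. We do not know whether there is an insoluble locally finite just-non-Cross variety of $2$-groups; our argument divides by $2$ in Lemma~\ref{L:Module}. Nor do we know whether $\Ab_3\Ab_3$ and $\VV$ are the only locally finite just-non-Cross varieties of $3$-groups. The higher Verlinde categories of \cite{BEO}, which are built from quotients of tilting modules for $\mathrm{SL}_2$, may be a good setting for both questions.

\section{Preliminaries}
\subsection{Varieties and multilinear laws}\label{SS:Varieties}
A nilpotent variety of finite exponent is generated by a finite group, see \cite[Chapter 3]{Ne}. Hence a locally finite variety of $p$-groups is Cross if and only if it is nilpotent.

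Let $F$ be the free group on $a_1,a_2,\dots$, with lower central series $\gamma_nF$. Long commutators are left-normed. Let $\mu$ be the Magnus homomorphism $a_i\mapsto1+Y_i$ from $F$ to the power series over $\Z$ in non-commuting variables $Y_i$. The Magnus--Witt theorem \cite[Chapter 5]{MKS} states the following. A word $w$ is in $\gamma_nF$ if and only if $\mu(w)-1$ has no terms of degree less than $n$. In that case the part of degree $n$, which we call the \emph{leading term} of $w$, is a Lie polynomial over $\Z$. Every homogeneous Lie polynomial of degree $n$ is the leading term of a word of $\gamma_nF$ in the corresponding variables. Note that if $z_1,\dots,z_n$ lie in a nilpotent ideal of a ring, then $w(1+z_1,\dots,1+z_n)=\mu(w)(z_1,\dots,z_n)$.

\begin{definition}
Let $\WW$ be a variety and let $S$ be a non-empty finite set of indices. We denote by $T_S(\WW)$ the set of Lie polynomials, multilinear in the $Y_i$ with $i\in S$, which are leading terms of laws of $\WW$ lying in $\gamma_{|S|}F$. We write $T(\WW)$ for the union of the $T_S(\WW)$.
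\end{definition}

Let $\delta_i$ be the endomorphism of $F$ which sends $a_i$ to $1$ and fixes the other generators. Say that a word $w$ in the $a_i$, $i\in S$, is \emph{full} if $\delta_iw=1$ for all $i\in S$. Then every non-constant monomial of $\mu(w)$ contains all the $Y_i$ with $i\in S$. Therefore
\begin{equation}\label{E:Full}
\mu(w)=1+\ell+(\text{monomials containing every $Y_i$, one of them at least twice}),
\end{equation}
where $\ell$ is a multilinear Lie polynomial. For any word $w$ in the $a_i$, $i\in S$, let $w^\sharp$ be the result of applying the operations $w\mapsto w(\delta_iw)^{-1}$ for all $i\in S$ in turn. Since the $\delta_i$ are commuting idempotents, $w^\sharp$ is full. If $w$ is a law of $\WW$, then so is $w^\sharp$.

\begin{lemma}\label{L:T}
Let $\WW$ be a variety.
\begin{enumerate}
\item Each $T_S(\WW)$ is an additive group.
\item If $\ell(Y_1,\dots,Y_n)\in T(\WW)$ and $\ell_1,\dots,\ell_n$ are multilinear Lie polynomials in disjoint sets of variables, then $\ell(\ell_1,\dots,\ell_n)\in T(\WW)$.
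\item If $\WW$ is locally nilpotent and $[Y_1,\dots,Y_{c+1}]\in T(\WW)$, then $\WW$ is nilpotent of class at most $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Leading terms add when words are multiplied, which gives (1). For (2), let $w\in\gamma_nF$ be a law with leading term $\ell$. After deleting the other variables, we may assume it only involves $a_1,\dots,a_n$. For $i\le n$ we have $\delta_iw\in\gamma_{n+1}F$, so $w^\sharp$ also has leading term $\ell$. Choose words $w_i$ with leading terms $\ell_i$. By \eqref{E:Full}, the law $w^\sharp(w_1,\dots,w_n)$ has leading term $\ell(\ell_1,\dots,\ell_n)$. In (3), some law is congruent to $[a_1,\dots,a_{c+1}]$ modulo $\gamma_{c+2}F$. So $\gamma_{c+1}H=\gamma_{c+2}H$ for all $H\in\WW$, and this subgroup is trivial when $H$ is finitely generated.
\end{proof}

\subsection{Vectors and quaternions}\label{SS:Quaternions}
Let $K$ be a commutative $\FF_3$-algebra and let $e_1,e_2,e_3$ be the standard basis of $K^3$. The dot product, the cross product and $\det(u,v,w)=(u\times v)\cdot w$ satisfy
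\begin{align}
u\times(v\times w)&=(u\cdot w)v-(u\cdot v)w,\label{E:Triple}\\
\det(u\times v,w,z)=(u\times v)\cdot(w\times z)&=(u\cdot w)(v\cdot z)-(u\cdot z)(v\cdot w),\label{E:Minor}\\
\det(u,v,w)\,z&=(u\times v)\times(w\times z)+(u\times w)\times(z\times v)-(u\times z)\times(v\times w).\label{E:Det}
\end{align}
The first two are classical. Expanding the right side of \eqref{E:Det} by \eqref{E:Triple} gives $-2\det(u,v,w)z$, and $-2=1$ in $K$. We also need the formula for the adjugate matrix, in the following form: for every $K$-bilinear map $\beta$,
\begin{equation}\label{E:Adjugate}
\det(u,v,w)\sum_{a=1}^3\beta(e_a,e_a)=\beta(u,v\times w)+\beta(v,w\times u)+\beta(w,u\times v).
\end{equation}

The quaternion algebra $\HH(K)=K\oplus K^3$ has the product
$$(s+u)(t+v)=(st-u\cdot v)+(sv+tu+u\times v).$$
We call $s$ and $u$ the \emph{scalar} and \emph{vector parts} of $s+u$. Lie polynomials are evaluated on vectors using the commutator $uv-vu=-u\times v$.

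To a family of vectors $z_i\in K^3$ we attach the following $\FF_3$-spaces. Let $L$ be the Lie algebra generated by the $z_i$, and let $M=L\times L$ be the span of the cross products of elements of $L$. Let $R\subset K$ be the unital subalgebra generated by $L\cdot L$, and put $C=RL$. Let $\dd$ be the ideal of $R$ generated by the $\det(u,v,w)$ with $u,v,w\in L$. By \eqref{E:Triple} and \eqref{E:Minor}, the algebra $R$ is generated by the $z_i\cdot z_j$ and the $\det(z_i,z_j,z_k)$, and the $R$-module $C$ is generated by the $z_i$ and the $z_i\times z_j$.

\begin{lemma}\label{L:Module}
For any family of vectors the following hold.
\begin{enumerate}
\item If $u,v\in L$ and $m\in M$, then $(u\cdot v)m\equiv-u\times(v\times m)$ modulo $M\times M$.
\item $M$ and $M\times M$ are $R$-modules, and $\dd C\subset M\times M$.
\item $A=R\oplus C$ is a subalgebra of $\HH(K)$, and $\dd\oplus M$ is an ideal of $A$ with commutative quotient.
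\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{E:Triple} we have $(u\cdot v)m=(u\cdot m)v-u\times(v\times m)$. The scalar $u\cdot m$ is a sum of determinants of elements of $L$, so $(u\cdot m)v\in M\times M$ by \eqref{E:Det}. This proves (1). It follows that $RM\subset M$, and then that $M\times M$ is an $R$-module. Using \eqref{E:Det} again gives $\dd C\subset M\times M$. Finally, (3) follows from the inclusions $C\cdot C\subset R$, $C\times C\subset M$, $C\cdot M\subset\dd$ and $\dd C\subset M$.
\end{proof}

Say that $K$ is \emph{$3$-nil} if $K=\FF_3\oplus\mm$ for an ideal $\mm$ in which every element has cube zero. For such $K$, let $Q(K)$ be the group of quaternions $s+u$ with $s\in1+\mm$, $u\in\mm^{\oplus3}$ and $s^2+u\cdot u=1$.

\begin{lemma}\label{L:Q}
If $K$ is $3$-nil, the elements of $Q(K)$ are the quaternions $\hat u=(1-u\cdot u)^2+u$ with $u\in\mm^{\oplus3}$. The exponent of $Q(K)$ divides $9$.
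\end{lemma}
\begin{proof}
Put $q=u\cdot u$, so that $q^3=0$. Every $s\in1+\mm$ satisfies $s^3=1$. Hence $s^2=1-q$ if and only if $s=(1-q)^2$. Since $u^2=-q$, we get $\hat u^3=1-qu$ and $\hat u^9=1-q^3u^3=1$.
\end{proof}

Let $B_n=\FF_3[y_{ia}]/(y_{ia}^3)$, where $1\le i\le n$ and $1\le a\le3$, and put $y_i=(y_{i1},y_{i2},y_{i3})$. This is a finite, graded, $3$-nil algebra. If $K$ is $3$-nil and $u_1,\dots,u_n\in\mm^{\oplus3}$, there is an algebra map $B_n\to K$ taking $y_i$ to $u_i$. It induces a homomorphism $Q(B_n)\to Q(K)$ taking $\hat y_i$ to $\hat u_i$.

\subsection{Multilinear invariants}\label{SS:Invariants}
Let $E$ be the quotient of $\FF_3[x_{ia}:i\ge1,\ 1\le a\le3]$ by all the products $x_{ia}x_{ib}$, and put $x_i=(x_{i1},x_{i2},x_{i3})$. The algebra $E$ is $3$-nil. It is the direct sum, over finite sets $S$, of the spaces $E_S$ of multilinear forms in the vectors $x_i$, $i\in S$. We say that an element of $\HH(E)$ with coordinates in $E_S$ is \emph{homogeneous with support $S$}. A product of homogeneous elements vanishes unless their supports are disjoint.

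From now on, unless stated otherwise, $L,M,R,C,\dd$ and $A$ refer to the family $(x_i)$ in $E^3$. A subscript $S$ denotes the component with support $S$. Thus $L_S$ consists of the values $\ell(x)$ of the Lie polynomials which are multilinear in the $Y_i$, $i\in S$. The space $R_S$ is spanned by the \emph{monomials}, that is, the products of dot products and determinants in which each $x_i$, $i\in S$, occurs once.

Let $W_S$ be the group of multilinear forms in the $x_i$, $i\in S$, with \emph{integer} coefficients. Let $\Inv_S\subset W_S$ consist of the forms invariant under $\SO_3(\R)$.

\begin{lemma}\label{L:FFT}
The reduction of $\Inv_S$ modulo $3$ is $R_S$.
\end{lemma}
\begin{proof}
The monomials clearly lift to $\Inv_S$. Conversely, let $f\in\Inv_S$. For a quaternion $q$ with conjugate $\bar q$ we have $f\big((qx_i\bar q)_{i\in S}\big)=(q\bar q)^{|S|}f$. This polynomial identity holds over $\R$, hence over $\Z$, hence over $\overline{\FF}_3$. Every element of $\SO_3(\overline{\FF}_3)$ is conjugation by an invertible quaternion, so the reduction of $f$ is invariant under this group. The first fundamental theorem \cite[Section 5]{DP} states that, over an algebraically closed field of characteristic not $2$, the polynomial invariants of $\SO_3$ on any number of vectors are generated by dot products and determinants. So the reduction of $f$ is a combination of monomials over $\overline{\FF}_3$, and therefore over $\FF_3$.
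\end{proof}

\section{Negligible elements}
\subsection{Definition of negligible elements}
For $f,g\in W_S$ put
$$\langle f,g\rangle=\sum_{\mathbf a}f(e_{\mathbf a})\,g(e_{\mathbf a}),$$
where $\mathbf a$ runs over $\{1,2,3\}^S$ and $e_{\mathbf a}=(e_{\mathbf a(i)})_{i\in S}$. This form is invariant under rotations.

\begin{lemma}\label{L:Scalar}
Let $f,g\in\Inv_S$ and $j\in S$. The $3\times3$ matrix obtained by contracting $f$ with $g$ in all the variables except $x_j$ is $\lambda\operatorname{Id}$ for an integer $\lambda$, and $\langle f,g\rangle=3\lambda$.
\end{lemma}
\begin{proof}
The matrix has integer entries and commutes with $\SO_3(\R)$, so it is scalar. Its trace is $\langle f,g\rangle$.
\end{proof}

For non-empty $S$ we can therefore define $\mt(f,g)=\frac13\langle f,g\rangle\bmod3$. If $f\equiv f'$ modulo $3$, then $(f-f')/3\in\Inv_S$, and so $\langle f-f',g\rangle\in9\Z$. By Lemma~\ref{L:FFT}, $\mt$ is thus a well defined symmetric bilinear form on $R_S$.

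\begin{definition}\label{D:Negligible}
Let $S$ be non-empty. A scalar $f\in R_S$ is \emph{negligible} if $\mt(f,g)=0$ for all $g\in R_S$. A vector $u\in C_S$ is \emph{negligible} if $u\cdot x_j$ is negligible for one, and hence every, $j\notin S$. Let $N\subset A$ be the span of the negligible scalars and vectors.
\end{definition}

\begin{proposition}\label{P:Ideal}
The space $N$ is a two-sided ideal of $A$. If $\ell(Y_1,\dots,Y_n)$ is a multilinear Lie polynomial and $\ell(x)$ is negligible, then $\ell(u_1,\dots,u_n)\in N$ for all $u_1,\dots,u_n\in C$.
\end{proposition}
\begin{proof}
Let $S,S'$ be non-empty and let $\Phi:W_S\to W_{S'}$ be an additive map whose real extension commutes with rotations. Its adjoint $\Phi^*$ for $\langle\,,\rangle$ is also integral and commutes with rotations. Both maps preserve invariants, and $\mt(\Phi f,g)=\mt(f,\Phi^*g)$. So $\Phi$ takes negligible scalars to negligible scalars.

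It is enough to check the proposition on homogeneous elements with disjoint supports. These lift to integral expressions in dot and cross products. Represent a vector $u$ by the form $u\cdot x_j$, with $j$ a new index. Multiplying a scalar by a vector $v$ is then multiplication by $v\cdot x_j$. Taking the dot or cross product of $u$ with $v$ is the substitution of $v$ or $v\times x_j$ for $x_j$. These operations, multiplication by a scalar, and the substitution $x_i\mapsto u_i$ are all maps $\Phi$ as above.
\end{proof}

\begin{proposition}\label{P:Monomial}
If $\ell$ is a Lie monomial in distinct variables, then $\ell(x)$ is not negligible.
\end{proposition}
\begin{proof}
Up to sign, $\ell(x)$ is the reduction of an iterated cross product $d$ of $n$ distinct variables. Regarding vectors as columns, we have $\sum_{a,b}(e_a\times e_b)(e_a\times e_b)^{\mathsf T}=2\operatorname{Id}$. By induction on $n$ this gives $\sum_{\mathbf a}d(e_{\mathbf a})d(e_{\mathbf a})^{\mathsf T}=2^{n-1}\operatorname{Id}$. Hence $\mt(d\cdot x_j,d\cdot x_j)=2^{n-1}\ne0$.
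\end{proof}

\subsection{A negligible invariant of degree eight}
We call a monomial a \emph{matching} if it is a product of dot products only. The next result is the source of nilpotency in the subvarieties.

\begin{proposition}\label{P:Eight}
Every monomial of $R$ of degree at least $8$ lies in $\dd+N$.
\end{proposition}
\begin{proof}
A monomial with a determinant factor is in $\dd$. So it suffices to treat a matching in $x_1,\dots,x_8$. Over $\Z$, let $\Sigma_k$ be the sum of all the matchings in $x_1,\dots,x_{2k}$.

Suppose that $\mathbf a$ takes the values $1,2,3$ exactly $n_1,n_2,n_3$ times. Then $\Sigma_4(e_{\mathbf a})$ is zero unless all the $n_b$ are even, in which case it is $(n_1-1)!!\,(n_2-1)!!\,(n_3-1)!!$, with the convention $(-1)!!=1$. As $n_1+n_2+n_3=8$, one of the $n_b$ is then at least $4$, so this number is divisible by $3$. Therefore $f=\frac13\Sigma_4$ lies in $\Inv_{\{1,\dots,8\}}$. Its value at $(e_1,\dots,e_1)$ is $105/3=35$.

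We claim that the reduction $\bar f$ of $f$ is negligible. Since $f$ is symmetric, it is orthogonal to every monomial with a determinant factor. Contracting two variables of $\Sigma_k$ with each other gives $(2k+1)\Sigma_{k-1}$. Indeed, the matchings that pair these two variables contribute $3\Sigma_{k-1}$ and the others contribute $(2k-2)\Sigma_{k-1}$. So every matching $m$ satisfies $\langle\Sigma_4,m\rangle=9\cdot7\cdot5\cdot3=945$, and $\mt(f,m)=945/9=105=0$ in $\FF_3$. This proves the claim.

By Lemma~\ref{L:FFT}, $\bar f$ is a linear combination of monomials. Evaluating at $(e_1,\dots,e_1)$ shows that the coefficients of the matchings add up to $35=-1$. By \eqref{E:Minor}, any two matchings in the same variables are congruent modulo $\dd$. Thus $m+\bar f\in\dd$ for every matching $m$ in $x_1,\dots,x_8$.
\end{proof}

\section{The variety and its laws}
\subsection{Definition of the variety}
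Since $x_i\cdot x_i=0$ in $E$, we have $1+x_i=\hat x_i\in Q(E)\cap A$. Let $\xi_i$ be the image of this element in $A/N$.

\begin{definition}\label{D:Variety}
Let $G$ be the group of units of $A/N$ generated by $\xi_1,\xi_2,\dots$, and let $\VV$ be the variety generated by $G$.
\end{definition}

Every element of $G$ is the image of some $\hat u$ with $u\in C$. If $w$ is a full word with leading term $\ell$, then \eqref{E:Full} gives
\begin{equation}\label{E:Value}
w(\xi)=1+\ell(x)\quad\text{in }A/N,
\end{equation}
because products with a repeated variable vanish.

\begin{proposition}\label{P:Basic}
The variety $\VV$ is locally finite, insoluble and of exponent $9$.
\end{proposition}
\begin{proof}
The group $G$ is a section of $Q(E)$, so its exponent divides $9$ by Lemma~\ref{L:Q}. A word in $n$ variables which is trivial at $(\hat y_1,\dots,\hat y_n)$ is a law of $Q(E)$, hence of $G$. So the free group of rank $n$ in $\VV$ is a section of the finite group $Q(B_n)$.

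A group commutator in distinct variables is a full word whose leading term is the corresponding Lie monomial. By \eqref{E:Value} and Proposition~\ref{P:Monomial}, it is not a law of $G$. Thus $G$ is insoluble. Groups of exponent $3$ are nilpotent \cite{LW}, so the exponent is exactly $9$.
\end{proof}

\begin{theorem}\label{T:Laws}
\begin{enumerate}
\item If a variety $\WW$ does not contain $G$, then there is $\ell\in T(\WW)$ such that $\ell(x)$ is not negligible.
\item If $\ell$ is a multilinear Lie polynomial of degree at least $2$ and $\ell(x)$ is negligible, then $\ell\in T(\VV)$.
\end{enumerate}
\end{theorem}

The proof is given in the next subsection. The difficulty in (2) is that a law must hold for all elements of $G$, not only for the generators.

\subsection{Lifting Lie polynomials to words}
\begin{proposition}\label{P:Lift}
Let $\ell(Y_1,\dots,Y_n)$ be a multilinear Lie polynomial with $n\ge2$. There is a word $w(a_1,\dots,a_n)\in\gamma_nF$ with leading term $\ell$ such that, for every $3$-nil algebra $K$ and all $u_1,\dots,u_n\in\mm^{\oplus3}$, the vector part of $w(\hat u_1,\dots,\hat u_n)$ is $\ell(u_1,\dots,u_n)$.
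\end{proposition}
\begin{proof}
It is enough to treat $K=B_n$ and $u_i=y_i$. In this proof $L,M,\dd$ and $A$ refer to the family $(y_i)$, and all words are in $a_1,\dots,a_n$. Write $v(w)$ for the vector part of $w(\hat y_1,\dots,\hat y_n)$.

The $\hat y_i^{\pm1}$ lie in $A$, and $A/(\dd\oplus M)$ is commutative by Lemma~\ref{L:Module}. Hence $v(w)\in M$ for all $w\in\gamma_2F$. The space $M$ is graded, and its part of degree $d\ge2$ consists of the values $\ell'(y)$ of the homogeneous Lie polynomials of degree $d$. Also, $\hat y_i$ equals $1+y_i$ up to terms of degree at least $2$. So if $w'\in\gamma_dF$ has leading term $\ell'$, then $w'(\hat y)=1+\ell'(y)$ up to terms of degree greater than $d$.

Start with any $w\in\gamma_nF$ with leading term $\ell$. Suppose that $v(w)-\ell(y)$ has no terms of degree less than $d$, for some $d>n$. This holds at first with $d=n+1$. The difference lies in $M$, so its part of degree $d$ is $\ell'(y)$ for some homogeneous Lie polynomial $\ell'$ of degree $d$. Choose $w'\in\gamma_dF$ with leading term $-\ell'$. Then $ww'$ still has leading term $\ell$, and $v(ww')-\ell(y)$ has no terms of degree at most $d$. Since $B_n$ vanishes in degrees greater than $6n$, after finitely many repetitions we reach a word with $v(w)=\ell(y)$.
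\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Laws}]
(1) Some law of $\WW$ fails in $G$. The elements of $G$ are words in the $\xi_i$, so there is a law $w$ of $\WW$ with $w(\xi)\ne1$. Choose it so that its set $S$ of variables is as small as possible. Each step in the passage from $w$ to $w^\sharp$ multiplies by a law of $\WW$ in fewer variables, whose value at $\xi$ is $1$. Hence $w^\sharp(\xi)=w(\xi)\ne1$. By \eqref{E:Value}, the leading term $\ell\in T_S(\WW)$ of $w^\sharp$ satisfies $\ell(x)\notin N$.

(2) Let $w$ be the word given by Proposition~\ref{P:Lift}. Any $n$ elements of $G$ are the images of $\hat u_1,\dots,\hat u_n$ with $u_i\in C$. By Lemma~\ref{L:Q} we have $w(\hat u_1,\dots,\hat u_n)=(1-z\cdot z)^2+z$, where $z=\ell(u_1,\dots,u_n)$. Proposition~\ref{P:Ideal} shows that $z\in N$ and $z\cdot z=-z^2\in N$. So $w$ is a law of $G$.
\end{proof}

\section{Proper subvarieties}
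For a subvariety $\WW$ of $\VV$, let $U_S(\WW)\subset L_S$ be the subspace formed by the values $\ell(x)$ with $\ell\in T_S(\WW)$.

\begin{lemma}\label{L:Criterion}
Let $\WW\subset\VV$, let $c\ge1$ and put $S=\{1,\dots,c+1\}$. If $[x_1,\dots,x_{c+1}]\in U_S(\WW)+N$, then $\WW$ is nilpotent of class at most $c$.
\end{lemma}
\begin{proof}
There is $\ell\in T_S(\WW)$ such that $[Y_1,\dots,Y_{c+1}]-\ell$ has a negligible value at $x$. By Theorem~\ref{T:Laws}(2) this difference lies in $T_S(\VV)\subset T_S(\WW)$. Since $\VV$ is a locally finite variety of $3$-groups, $\WW$ is locally nilpotent, and Lemma~\ref{L:T} applies.
\end{proof}

\begin{theorem}\label{T:Main}
Every proper subvariety of $\VV$ is nilpotent. Consequently $\VV$ is an insoluble, locally finite, just-non-Cross variety of exponent $9$.
\end{theorem}
\begin{proof}
Let $\WW$ be a proper subvariety. It does not contain $G$. By Theorem~\ref{T:Laws}(1), after renaming variables, there is $\ell(Y_1,\dots,Y_n)\in T(\WW)$ such that $\ell(x)$ is not negligible. We show in two steps that $\WW$ has class at most $10n+1$.

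\smallskip\noindent
\textbf{Step 1.} For every $S$ we have $(\dd^nL)_S\subset U_S(\WW)$.

Choose $g\in R_{\{1,\dots,n+1\}}$ such that $\lambda=\mt(\ell(x)\cdot x_{n+1},g)$ is non-zero. View $g$ as a multilinear function of $n+1$ vectors. Lemma~\ref{L:Scalar}, reduced modulo $3$, gives
$$\sum_{\mathbf a\in\{1,2,3\}^n}g(e_{\mathbf a},z)\,\ell(e_{\mathbf a})=\lambda z\qquad\text{for all }z\in E^3.$$
The space $(\dd^nL)_S$ is spanned by elements $r\prod_{i=1}^n\det(u_i,v_i,w_i)\,z$, where $r\in R$ and $u_i,v_i,w_i,z\in L$ are homogeneous, with disjoint supports whose union is $S$. Multiply the last equation by $r\prod_i\det(u_i,v_i,w_i)$, and apply \eqref{E:Adjugate} to each of the $n$ summation indices. We obtain
$$\lambda\,r\prod_{i=1}^n\det(u_i,v_i,w_i)\,z=\sum r\,g(u_1,\dots,u_n,z)\;\ell(v_1\times w_1,\dots,v_n\times w_n),$$
where the sum is over the $3^n$ ways to permute each triple $(u_i,v_i,w_i)$ cyclically.

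The scalar $r'=r\,g(u_1,\dots,u_n,z)$ lies in $R$. So $m=r'(v_1\times w_1)$ lies in $M$ by Lemma~\ref{L:Module}. The corresponding term of the sum equals $\ell(m,v_2\times w_2,\dots,v_n\times w_n)$. Its arguments are homogeneous elements of $L$ with disjoint supports, hence values of multilinear Lie polynomials in disjoint sets of variables. By Lemma~\ref{L:T}(2) the term lies in $U_S(\WW)$. The same holds for the other terms. As $\lambda\ne0$, this proves Step 1.

\smallskip\noindent
\textbf{Step 2.} If $|S|=10n+2$, then $C_S\subset(\dd^nL)_S+N$.

The space $C_S$ is spanned by elements $rx_i$ and $r(x_i\times x_j)$, where $r$ is a monomial of degree at least $10n$. The factors of $r$ have degree $2$ or $3$. So we can group them into $n$ monomials of degree at least $8$, the first $n-1$ having degree at most $10$. By Proposition~\ref{P:Eight} each of these is in $\dd+N$. Since $N$ is an ideal, $r\in\dd^n+N$, and Step 2 follows.

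\smallskip
The two steps and Lemma~\ref{L:Criterion} show that $\WW$ is nilpotent. Thus every proper subvariety of $\VV$ is Cross. By Proposition~\ref{P:Basic}, $\VV$ itself is a locally finite variety of $3$-groups which is not nilpotent, so it is not Cross.
\end{proof}

Together with Razmyslov's varieties of exponent $p\ge5$ \cite{Ra72}, this gives the following.

\begin{corollary}
For every odd prime $p$ there is an insoluble, locally finite, just-non-Cross variety of $p$-groups.
\end{corollary}

\section{Examples}\label{S:Examples}
\subsection{Metabelian groups}
By Theorem~\ref{T:Main}, every soluble group in $\VV$ is nilpotent. In the metabelian case the bound from that proof can be improved.

\begin{proposition}\label{P:Metabelian}
Every metabelian group in $\VV$ is nilpotent of class at most $9$.
\end{proposition}
\begin{proof}
Let $\WW$ be the variety of metabelian groups in $\VV$ and put $S=\{1,\dots,10\}$. We have $[[Y_1,Y_2],[Y_3,Y_4]]\in T(\WW)$, so $(M\times M)_S\subset U_S(\WW)$ by Lemma~\ref{L:T}. Consider
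$$z=(x_3\cdot x_4)(x_5\cdot x_6)(x_7\cdot x_8)(x_9\cdot x_{10})\,(x_1\times x_2).$$
Proposition~\ref{P:Eight} and Lemma~\ref{L:Module}(2) give $z\in M\times M+N$. Four applications of Lemma~\ref{L:Module}(1) give $z\equiv\pm[x_1,\dots,x_{10}]$ modulo $M\times M$. The result now follows from Lemma~\ref{L:Criterion}.
\end{proof}

\subsection{Finite $3$-groups}
Let $G_n$ be the subgroup of $G$ generated by $\xi_1,\dots,\xi_n$. These groups show that the derived length of a finite $3$-group is not bounded in terms of its exponent and the classes of its metabelian sections.

\begin{corollary}
The group $G_n$ is finite, of exponent dividing $9$, of class $n$ and of derived length $\lfloor\log_2n\rfloor+1$. All of its metabelian sections have class at most $9$.
\end{corollary}
\begin{proof}
The vectors $x_1,\dots,x_n$ generate a non-unital subalgebra $J$ of $A$ with $J^{n+1}=0$, and $G_n$ lies in the image of $1+J$. So $G_n$ has class at most $n$, and its $k$-th derived subgroup is trivial when $2^k>n$. On the other hand, by \eqref{E:Value} and Proposition~\ref{P:Monomial}, every commutator in distinct generators $\xi_i$ is non-trivial. This gives the class and the derived length. The other assertions follow from Propositions~\ref{P:Basic} and~\ref{P:Metabelian}.
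\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} D. El-Chai Ben-Ezra and E. Zelmanov, \emph{On pro-$2$ identities of $2\times2$ linear groups}, arXiv:1910.05805.

\bibitem{BEO} D. Benson, P. Etingof and V. Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. 172 (2023), 105--200.

\bibitem{CGP} F. Costantino, N. Geer and B. Patureau-Mirand, \emph{Admissible skein modules}, arXiv:2302.04493.

\bibitem{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

\bibitem{GKP} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{Generalized trace and modified dimension functions on ribbon categories}, Selecta Math. 17 (2011), 453--504.

\bibitem{HW} T. Heidersdorf and H. Wenzl, \emph{Generalized negligible morphisms and their tensor ideals}, Selecta Math. 28 (2022).

\bibitem{Hi} G. Higman, \emph{Some remarks on varieties of groups}, Quart. J. Math. Oxford 10 (1959), 165--178.

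\bibitem{IS} S. V. Ivanov and A. M. Storozhev, \emph{On varieties of groups in which all periodic groups are abelian}, arXiv:math/0312492.

\bibitem{KN67} L. G. Kov\'acs and M. F. Newman, \emph{Just-non-Cross varieties}, Proc. Internat. Conf. Theory of Groups (Canberra, 1965), Gordon and Breach, 1967, 221--223.

\bibitem{KN71} L. G. Kov\'acs and M. F. Newman, \emph{On non-Cross varieties of groups}, J. Austral. Math. Soc. 12 (1971), 129--144.

\bibitem{Ko} P. A. Kozhevnikov, \emph{On nonfinitely based varieties of groups of large prime exponent}, Comm. Algebra 40 (2012), 2628--2644.

\bibitem{LW} F. Levi and B. L. van der Waerden, \emph{\"Uber eine besondere Klasse von Gruppen}, Abh. Math. Sem. Univ. Hamburg 9 (1933), 154--158.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{Ne} H. Neumann, \emph{Varieties of groups}, Springer, 1967.

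\bibitem{OP} S. Oates and M. B. Powell, \emph{Identical relations in finite groups}, J. Algebra 1 (1964), 11--39.

\bibitem{Ol} A. Yu. Olshanskii, \emph{Solvable just-non-Cross varieties of groups}, Mat. Sb. 85 (1971), 115--131.

\bibitem{Ra72} Yu. P. Razmyslov, \emph{A certain example of unsolvable almost Cross varieties of groups}, Algebra i Logika 11 (1972), 186--205.

\bibitem{Ra78} Yu. P. Razmyslov, \emph{On a problem of Hall and Higman}, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978), 833--847.

\bibitem{Ra94} Yu. P. Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem{Zu} A. N. Zubkov, \emph{Non-abelian free pro-$p$-groups cannot be represented by $2\times2$ matrices}, Siberian Math. J. 28 (1987), 742--747.

\end{thebibliography}

\end{document}
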